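# The Galois group of fixed-energy harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Kenyon proved that a network with prescribed positive edge energies carries exactly one harmonic function for each compatible orientation. These functions are algebraic in the energies. We determine their Galois group for every network: it is a product of symmetric groups, one for each 3-connected piece. More generally, we determine the Galois group of the critical points of the master function of every complex hyperplane arrangement. In the 3-connected case it is the full symmetric group, with exactly two families of exceptions.

## 1. Introduction

### 1.1 Earlier results

Let Γ be a finite connected simple graph with a set B of at least two boundary vertices, and let b: B → ℝ be injective. As in [AK], assume that every edge lies on a simple path joining two boundary vertices. Given energies $u_e$, a function h with $h|_B=b$ is *enharmonic* if

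$$\sum_{j\sim i}\frac{u_{ij}}{h(i)-h(j)}=0\qquad\text{for all } i\notin B. \tag{1}$$

Equivalently, h is harmonic for conductances that give each edge e the energy $u_e$.

The main theorem of Abrams and Kenyon [AK, Theorems 1 and 3] says that, for positive energies, (1) has exactly one solution for each element of the set Σ of compatible orientations, and no other complex solutions. Lutz [Lu] showed that this is a case of Varchenko's theorem on master functions of real arrangements [Va]. Orlik and Terao [OT] proved the corresponding count for complex arrangements.

Abrams and Kenyon conjectured that, for 3-connected graphs and generic rational data, the Galois action on Σ is transitive. Finkel [Fi] recently proved transitivity outside a thin set of rational data, and showed that this set can be Zariski dense. She also computed the group for the four-leaf star and for $K_{2,3}$, and showed that complete bipartite networks need not have full symmetric group. For arrangements, Kayser, Kretschmer and Telen [KKT] proved irreducibility of the associated discriminant under a uniformity hypothesis. To my knowledge, transitivity is the strongest general statement previously known about the group.

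### 1.2 New results

The *Galois group* of (1) is taken over the field ℂ(u) of rational functions in the energies, with b fixed. Equivalently, it is the group of permutations of Σ obtained by continuing the solutions along loops of complex energies [Ha]. Let $\Gamma^+$ be the simple graph obtained from Γ by making B a clique.

**Theorem A.** *For every (Γ, B, b), the Galois group of (1) is*

$$\mathfrak S_{\beta_1}\times\dots\times\mathfrak S_{\beta_k},$$

*in its product action on $|\Sigma|=\beta_1\cdots\beta_k$ points. The $\beta_i$ are the beta invariants of the 3-connected pieces of the network's matroid (see §5 and §8). If $\Gamma^+$ is 3-connected and Γ − B is connected, the group is the full symmetric group on Σ.*

No genericity of b is required. When |B| = 2, the hypothesis on Γ − B follows from the one on $\Gamma^+$.

We deduce Theorem A from a classification for all arrangements. A *configuration* is a linear subspace $L\subset\mathbb C^E$. Put n = |E| and r = dim L. The coordinates define a hyperplane arrangement in ℙ(L), with matroid M(L) and beta invariant β = β(L). Let G(L) be the Galois group of the critical points of

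$$\sum_{e\in E}u_e\log x_e\quad\text{on }\{x\in\mathbb P(L):\text{ all }x_e\ne0\},\qquad\text{where }\sum_e u_e=0. \tag{2}$$

Throughout, vectors are multiplied and divided coordinatewise, and $L^\perp$ refers to the standard bilinear form. Call L

- *rational normal* if $L=\{d\,f(a):\deg f<r\}$, where f ranges over polynomials in one variable, $d\in(\mathbb C^*)^E$, and $a\in\mathbb C^E$ has distinct coordinates;
- *self-associated* if $L^\perp=dL$ for some $d\in(\mathbb C^*)^E$.

**Theorem B.** *If L is connected, G(L) is the product of the groups of its 3-connected pieces, in the product action. If L is 3-connected, then:*

1. *If L is rational normal, G(L) is $\mathfrak S_{n-2}$ acting on the (r−1)-subsets of an (n−2)-set.*
2. *If L is self-associated but not rational normal, then β = 2m with m ≥ 4, and G(L) is the Weyl group $W(D_m)$ acting on the 2m vectors $\pm\varepsilon_i$.*
3. *In every other case, $G(L)=\mathfrak S_\beta$.*

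A disconnected L has no critical points for generic u, so this covers all arrangements. Case 2 occurs: the eight planes $1\pm x\pm y\pm z=0$ have β = 8 and group $W(D_4)$. Section 8 gives consequences for rational energies, solvability by radicals and the scattering equations.

### 1.3 Method and credit

We show that the critical points, viewed in a multiplicative group, form a minuscule orbit of a Weyl group, and that this Weyl group is G(L). We then identify the orbit by deletion and contraction.

Treating a fibre as a set of weights is inspired by work on Gauss maps in abelian varieties [Kr, JKLM]. The midpoint argument in §4 comes from the standard proof of Wang's theorem on the quadratic Jacobian conjecture (see [BCW]). Two-valued functionals on weights are used as in [De, §1.3]. Sending an exponent to zero is the familiar "soft limit" [ABF]. We use one substantial result of Denham, Schulze and Walther.

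**Theorem DSW** ([DSW, Main Theorem]). *If L is 3-connected, the set of $c\in\mathbb C^E$ for which the bilinear form $\sum_e c_e\xi_e\xi'_e$ on L has a kernel of dimension at least 2 is irreducible.*

## 2. Preliminaries

### 2.1 Matroids

For S ⊂ E, let L|S be the projection of L to $\mathbb C^S$. Let $L/S\subset\mathbb C^{E\setminus S}$ be the space of vectors of L vanishing on S. Write $L\backslash e=L|(E-e)$, and put

$$\lambda_L(S)=\dim L|S-\dim L/(E\setminus S).$$

L is *connected* if $\lambda_L(S)\ge1$ for every proper nonempty S. It is *3-connected* if moreover n ≥ 4 and $\lambda_L(S)\ge2$ whenever S and its complement both have at least two elements.

If L is connected, so is $L^\perp$. Decomposing L into eigenspaces shows that

$$L\text{ connected},\quad d\in\mathbb C^E,\quad dL\subset L\quad\Longrightarrow\quad d\text{ is a scalar}. \tag{3}$$

We use the following standard facts [Cr, Ox].

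- For n ≥ 2, β(L) > 0 exactly when L is connected, and then $\beta(L)=\beta(L\backslash e)+\beta(L/e)$. For n = 1, β(L) = dim L.
- If L is 3-connected, every $L\backslash e$ and L/e is connected. Hence β(L) ≥ 2.
- The wheel of rank k ≥ 3 has β = k − 1, and the whirl of rank k ≥ 2 has β = k. Both are 3-connected with 2k elements. The smallest are $M(K_4)$ and $U_{2,4}$, and $U_{2,4}$ is the only 3-connected matroid on four elements.

**Lemma 1.** *If L is 3-connected and M(L) is not a wheel or whirl, then some $L\backslash e$ or L/e is 3-connected with matroid other than $M(K_4)$. Consequently, a 3-connected L with β = 2 has matroid $U_{2,4}$ or $M(K_4)$.*

*Proof.* Tutte's wheels-and-whirls theorem [Ox, §8.8] gives a 3-connected single-element deletion or contraction. Suppose it is $M(K_4)$. Then M(L) or its dual is simple of rank 3 with seven elements. The Fano matroid has no complex realization, so M(L) is not binary. It therefore has a whirl minor.

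Seymour's splitter theorem [Ox, Ch. 12], applied to a largest whirl minor, gives a 3-connected single-element deletion or contraction that still has that whirl as a minor. It is not binary, so it is not $M(K_4)$.

For the last assertion, a 3-connected single-element minor of L would have β = 1, which is impossible. ∎

### 2.2 Critical points

Let $H=\{u\in\mathbb C^E:\sum u_e=0\}$ and K = ℂ(H), with algebraic closure $\bar K$. Write $u_S=\sum_{e\in S}u_e$. Fix $e_0\in E$ and define

$$I=\{(x,y)\in L\times L^\perp: x_{e_0}=1,\ \text{all }x_e\neq0\},\qquad \pi:I\to H,\quad \pi(x,y)=xy.$$

A point x is critical for (2) exactly when $u/x\in L^\perp$. Thus the fibres of π are the critical sets.

Let Ω = Ω(L) be the set of critical points over $\bar K$ for the generic u. It consists of β(L) points, all nondegenerate [OT]. Suppose L is connected. The variety I is open in an affine space of dimension n − 1 = dim H. Hence (x, u/x) is a generic point of I for every x ∈ Ω, and G(L) is transitive on Ω.

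The group

$$\mathbb T=(\bar K^*)^E\big/\big(\bar K^*\cdot(\mathbb C^*)^E\big)$$

is divisible and torsion-free. We write it additively, as a ℚ-vector space with a linear Galois action, and denote the class of x by [x].

For connected L, the map Ω → 𝕋 is injective. Indeed, if x′ = dx projectively with d constant, then dL ⊂ L because x is generic, and (3) applies. We call the image [Ω] the *weight set*.

For an irreducible hypersurface Δ ⊂ H, a *valuation over Δ* is an extension v of $\operatorname{ord}_\Delta$ to $\bar K$. It induces a linear map $v:\mathbb T\to\mathbb Q^E/\mathbb Q\mathbf 1$. Its valuation ring is henselian, its residue field is an algebraic closure of ℂ(Δ), and its decomposition group surjects onto the absolute Galois group of ℂ(Δ). Call Δ a *branch hypersurface* if the inertia group acts nontrivially on Ω.

## 3. Critical points that leave the torus

**Lemma 2.** *Let L be connected with n ≥ 3, and let v be a valuation over Δ.*

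(a) *If x ∈ Ω and v(x) ≠ 0, then $\Delta=\{u_S=0\}$ and $v(x)=\mathbf 1_S$ for a proper nonempty S. The inertia group fixes x.*

(b) *If $\Delta=\{u_S=0\}$, exactly β(L|S)β(L/S) points of Ω have $v(x)=\mathbf 1_S$.*

(c) *If $\Delta=\{u_e=0\}$, then $\Omega=\Omega_0\sqcup\Omega_1$, where v = 0 on $\Omega_0$ and $v=\mathbf 1_{\{e\}}$ on $\Omega_1$. Reducing the coordinates other than e gives bijections*

$$\Omega_0\to\Omega(L\backslash e),\qquad \Omega_1\to\Omega(L/e),$$

*equivariant for the decomposition group. In particular, Δ is not a branch hypersurface.*

*Proof.* Let $S=\{e:v(x_e)>\theta\}$, with θ chosen so that S is proper and nonempty, and put T = E∖S. Choose a ℂ-linear section s: L|S → L and set $x'=s(x|_S)$. Then x′ = x on S, and $v(x'_e/x_e)>0$ on T. Since u/x is orthogonal to x′,

$$0=u_S+\sum_{e\in T}u_e\,x'_e/x_e .$$

Thus $v(u_S)>0$ and $\Delta=\{u_S=0\}$. Strictly nested proper nonempty sets define different hyperplanes of H. So the numbers $v(x_e)$ take exactly two values.

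Fix i ∈ T and j ∈ S. Use coordinates x = p + εq on ℙ(L), where

$$p\in L,\quad p|_S=0,\quad p_i=1,\qquad q\in s(L|S),\quad q_j=1.$$

The points under discussion are those for which v(ε) > 0 and the coordinates of $p|_T$ and $q|_S$ are units. For tangent vectors δp and δq, the critical equations read

$$\sum_{T}\frac{u_e\,\delta p_e}{p_e+\varepsilon q_e}=0,\qquad \sum_S\frac{u_e\,\delta q_e}{q_e}+\varepsilon\sum_T\frac{u_e\,\delta q_e}{p_e+\varepsilon q_e}=0,\qquad u_S+\varepsilon\gamma=0,$$

where $\gamma=\sum_T u_eq_e/(p_e+\varepsilon q_e)$.

Denote reduction by a bar. At $\bar\varepsilon=0$, the equations say that $\bar p\in\Omega(L/S)$ and $\bar q|_S\in\Omega(L|S)$, for the independent generic exponents $\bar u|_T$ and $\bar u|_S$. At any such pair the Jacobian in (p, q, ε) is block triangular. Its diagonal blocks are the two nondegenerate Hessians and $\bar\gamma$.

Now $\bar\gamma$ is the pairing of the generic vector $\bar u|_T/\bar p$ of $(L/S)^\perp$ with $\bar q|_T$, and $\bar q$ is independently generic. If $\bar\gamma=0$, every vector of s(L|S) would restrict on T to a vector of L/S. Then L = L|S ⊕ L/S, contrary to connectedness. So $\bar\gamma\ne0$.

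By Hensel's lemma, each pair lifts to exactly one critical point. By uniqueness, inertia fixes this lift. The last equation gives $v(\varepsilon)=v(u_S)=1$. This proves (a) and (b).

For (c), the set S = E − e contributes nothing, because L/S = 0. The set S = {e} gives the bijection for $\Omega_1$. A point of $\Omega_0$ reduces to a point of $\Omega(L\backslash e)$. Conversely, a point of $\Omega(L\backslash e)$ is nondegenerate and generic in $\mathbb P(L\backslash e)\cong\mathbb P(L)$. It therefore has $x_e\neq0$ and lifts uniquely. ∎

The reduction in (c) is a linear map on the subspace $v^{-1}(\mathbb Q\mathbf 1_{\{e\}})$ of 𝕋. It therefore preserves affine relations among weights.

## 4. The Galois group is a Weyl group

At a smooth point of a hypersurface Δ ⊂ H, a *normal vector* is a nonconstant $t\in\mathbb C^E$ orthogonal to the tangent space. It is unique up to scaling and adding constants.

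**Lemma 3.** *Let L be connected, Δ a branch hypersurface, and τ the monodromy of a small loop around a general point of Δ.*

(a) *Some irreducible hypersurface R ⊂ I dominates Δ and has the following property. At a general (x, y) ∈ R, all $y_e\ne0$ and dim ker Dπ = 1. Moreover, tx ∈ L and $ty\in L^\perp$, where t is normal to Δ at xy.*

(b) *There is α ∈ 𝕋 such that $[\tau x]-[x]\in\{0,\pm\alpha\}$ for every x ∈ Ω. If $t_e=t_f$ identically along Δ, then α has a representative z with $z_e=z_f$.*

*Proof.* Let $u^0\in\Delta$ be general. At each point above $u^0$, the normalization of H in ℂ(I) maps to H locally by $(w,s)\mapsto(w,s^m)$. These points correspond to the cycles of τ, and m is the cycle length. By Lemma 2(a), a point P with m ≥ 2 lies in I. By Lemma 2(c), $u^0$ has no zero coordinate.

Near such a P, the critical locus of π is a smooth hypersurface R that maps isomorphically to Δ. Along R, the kernel of Dπ is a line transverse to R, and the image of Dπ is the tangent space of Δ.

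We have Dπ(ξ, η) = ξy + xη. A nonzero kernel vector therefore has the form (tx, −ty), where $t_{e_0}=0$, tx ∈ L and $ty\in L^\perp$. For every tangent vector (ξ, η),

$$\langle t,\xi y+x\eta\rangle=\langle\xi,ty\rangle+\langle tx,\eta\rangle=0.$$

So t is normal to Δ. This proves (a).

Fix a holomorphic normal vector t(w) on Δ near $u^0$, with $t_{e_0}=0$. This choice does not depend on P. Let (x, y) be the point of R near P above w, and define

$$F_P(w,\theta)=\big(x(1+\theta t(w)),\ y(1-\theta t(w))\big).$$

By transversality, $F_P$ is a local biholomorphism from $(\Delta\times\mathbb C,(u^0,0))$ to (I, P).

Suppose that distinct points P′, P″ near P have the same image under π. Since π is quadratic,

$$0=\pi(P')-\pi(P'')=D\pi_{(P'+P'')/2}(P'-P'').$$

So their midpoint lies on R and their difference is a kernel vector. That is, $\{P',P''\}=\{F_P(w,\pm\theta)\}$. It follows that m = 2.

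Furthermore,

$$\pi F_P(w,\theta)=w\,\big(1-\theta^2t(w)^2\big),$$

and this two-sheeted map *does not depend on P*. A point u near $u^0$ therefore determines the same pair (w, ±θ) for every P. The ratio of the two critical points near P is $z^{\pm1}$, where

$$z=\frac{1+\theta t(w)}{1-\theta t(w)}$$

is independent of P. Taking α = [z] proves (b). ∎

Let V be the affine span of [Ω], with the barycentre of [Ω] as origin. Call a vector *minuscule* for a root system if all its pairings with coroots lie in {0, ±1}.

**Proposition 4.** *If L is connected, G(L) is the Weyl group of a root system Φ spanning V. The set [Ω] is a minuscule orbit, and every root is a difference of two of its points.*

*If L is 3-connected, there is exactly one branch hypersurface, and Φ is irreducible of type A, D or E.*

*Proof.* The group G(L) acts faithfully on V. Choose an invariant inner product. For τ as in Lemma 3, the image of τ − 1 is ℚα. So τ is the orthogonal reflection in α, and $\langle\omega,\alpha^\vee\rangle\in\{0,\pm1\}$ for all ω ∈ [Ω].

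The affine space H is simply connected, so the conjugates of these reflections generate G(L). Let Φ be the union of the orbits of the corresponding vectors α.

Each element of Φ is a difference of two weights, so its pairings with coroots are integers. Proportional elements of Φ define the same reflection, and hence agree up to sign. Transitivity on Ω shows that Φ spans V. Thus Φ is a reduced root system with Weyl group G(L).

Now let L be 3-connected. A branch hypersurface exists because β ≥ 2. Let $R^\circ\subset I$ be the locus where all $y_e\neq0$ and dim ker Dπ = 1.

For (x, y) ∈ I put c = y/x. The kernel of the form $\sum c_e\xi_e\xi'_e$ on L is $\{\xi\in L:c\xi\in L^\perp\}$. It contains x, and its quotient by ℂx is isomorphic to ker Dπ. Hence (x, y) ↦ (c, x) identifies $R^\circ$ with an open subset of a ℙ¹-bundle over an open subset of the variety in Theorem DSW. So $R^\circ$ is irreducible.

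Every hypersurface R in Lemma 3(a) must then be the closure of $R^\circ$. Therefore Δ is unique and Φ is a single orbit. A root system that is a single Weyl orbit is irreducible and simply laced. ∎

## 5. Two-separations

Let L be connected, and let E = S ⊔ T with |S|, |T| ≥ 2 and $\lambda_L(S)=1$. There are nonzero linear forms φ on L|S and ψ on L|T with

$$L=\{(p,q)\in L|S\times L|T:\varphi(p)=\psi(q)\}.$$

Put $L_1=\{(p,\varphi(p))\}\subset\mathbb C^{S\sqcup\{*\}}$ and $L_2=\{(q,\psi(q))\}\subset\mathbb C^{T\sqcup\{*\}}$. This is the usual 2-sum decomposition. Both $L_i$ are connected, and their matroids are isomorphic to minors of M(L) [Ox, §7.1, §8.3].

Repeat this splitting as long as possible. The resulting configurations with at least four elements are the *3-connected pieces* of L. The others have β = 1.

Normalize φ(p) = ψ(q) = 1. Then (2) is the sum of the corresponding functions for $L_1$ and $L_2$, with exponents $(u|_S,u_T)$ and $(u|_T,u_S)$. Critical points are unchanged by scaling u, and on the slice $u_S=1$ the two sets of exponents vary independently. Therefore

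$$\Omega(L)=\Omega(L_1)\times\Omega(L_2),\qquad G(L)=G(L_1)\times G(L_2). \tag{4}$$

This proves the first assertion of Theorem B.

For an irreducible hypersurface Δ ⊂ H, let 𝒫(Δ) be the partition of E in which e and f are in the same part when $t_e=t_f$ identically along Δ. It depends only on Δ.

**Lemma 5.** *Let Δ be a branch hypersurface of a connected L. Then 𝒫(Δ) has at least four parts, and each part P has $\lambda_L(P)\le1$. All parts are singletons if and only if L is 3-connected.*

*Proof.* Suppose first that L is 3-connected and that $t_e=t_f$ for some e ≠ f. By Lemma 3(b) and Proposition 4, the ratio $z_e/z_f$ is constant for every root [z], and hence for every difference of two weights. But over $\{u_e=0\}$, the valuation of $x_e/x_f$ takes both values 0 and 1 on Ω, by Lemma 2(c). This is a contradiction.

Suppose now that L is not 3-connected. Since β ≥ 2, we have n ≥ 4, and L splits as above. By (4), Δ is the preimage of a branch hypersurface $\Delta_1$ of $L_1$, say, under $u\mapsto(u|_S,u_T)$.

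A normal to Δ is obtained from a normal to $\Delta_1$ by repeating the coordinate $t_*$ on T. So 𝒫(Δ) is obtained from $\mathcal P(\Delta_1)$ by replacing ∗ with T, and it has a part that is not a singleton. For P ⊂ S we have $\lambda_L(P)=\lambda_{L_1}(P)$. Apply this to each part or its complement, and use induction on n. ∎

## 6. The weight set determines the configuration

Call connected configurations L, L′ on E *equivalent*, with *shift* κ ∈ 𝕋, if

$$[\Omega(L')]=[\Omega(L)]+\kappa .$$

If κ = 0, then x′ = dx for generic points x′ of ℙ(L′) and x of ℙ(L), with d constant. Hence L′ = dL.

**Proposition 6.** *If L is 3-connected, $M(L)\not\cong M(K_4)$, and L′ is equivalent to L, then κ = 0.*

*Proof.* The shift is the difference of the barycentres, so it is Galois invariant. Thus L and L′ have the same branch hypersurfaces, and L′ is 3-connected by Lemma 5. We first make two observations about arbitrary equivalent pairs.

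*(i) If M(L) = M(L′), then κ = 0.* Normalize $x_{e_0}=x'_{e_0}=1$, and put

$$\zeta=\prod_{x'\in\Omega(L')}x'\Big/\prod_{x\in\Omega(L)}x\ \in (K^*)^E.$$

Then [ζ] = βκ. By Lemma 2(a,b), the sum $\sum_{x\in\Omega(L)}v(x)$ depends only on the matroid and the hypersurface. So the coordinates of ζ have no zeros or poles on H. They are constant, and κ = 0.

*(ii) Equivalence passes to minors.* Say that e *splits* L if $L\backslash e$ and L/e are both connected. By Lemma 2(c), this means that a valuation v over $\{u_e=0\}$ takes both of its possible values on Ω(L). In that case v(κ) = 0, since only those two values are possible on Ω(L′). So e splits L′. Reduction shows that $L\backslash e$ is equivalent to $L'\backslash e$, and L/e to L′/e, *with the same shift* $\bar\kappa$.

By (i), it suffices to prove M(L) = M(L′). We use induction on n. For n = 4, both matroids are $U_{2,4}$.

Suppose one of the matroids is not a wheel or whirl. By symmetry, let it be M(L). Choose e as in Lemma 1. By (ii) and induction, $\bar\kappa=0$. Thus M(L) and M(L′) have the same deletion and the same contraction at e. They therefore have the same bases.

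Otherwise both are wheels or whirls of the same rank k ≥ 3, with the same β ≥ 3. So they are of the same kind. A rim element has $\beta(L\backslash e)=1$, whereas a spoke has $\beta(L\backslash e)=\beta-1\ge2$. By (ii), they have the same rim elements.

For a rim element e, the contraction L/e is the wheel or whirl of rank k − 1 with one spoke doubled. The doubled pair consists of the two spokes adjacent to e. These are exactly the elements that do not split L/e. By (ii), applied to L/e and L′/e, each rim element has the same adjacent spokes in both matroids. Hence M(L) = M(L′). ∎

## 7. Proof of Theorem B

### 7.1 Rational normal configurations

Let $L=\{d\,f(a):\deg f<r\}$, where 2 ≤ r ≤ n − 2, and put $w(s)=\prod_e(s-a_e)$. Lagrange interpolation gives

$$L^\perp=\Big\{\frac{g(a)}{d\,w'(a)}:\deg g<n-r\Big\},\qquad H=\Big\{\frac{F(a)}{w'(a)}:\deg F\le n-2\Big\}.$$

The equation xy = u becomes fg = F. So a critical point is a choice of r − 1 of the n − 2 roots of a generic polynomial F. This proves case 1.

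The branch hypersurface is the locus where F has a double root s. Its tangent hyperplane is given by evaluation at s, and $F(s)=w(s)\sum_e u_e/(s-a_e)$. Its normal vector is therefore

$$t=1/(a-s). \tag{5}$$

### 7.2 Weight sets that are not simplices

We name a weight set after the polytope of which it is the vertex set. If [Ω] is a simplex, every reflection in G(L) is a transposition. A transitive group generated by transpositions is symmetric, so then $G(L)=\mathfrak S_\beta$.

**Lemma 7.** *Let L be 3-connected, and suppose that [Ω] is not a simplex. Then [Ω] is one of the following:*

(A) *the indicator vectors of the j-subsets of an m-set, with m ≥ 5, 2 ≤ j ≤ m − 2 and dim V = m − 1;*

(B) *the cross-polytope $\{\pm\varepsilon_i\}$ of dimension m ≥ 3, with $G(L)=W(D_m)$;*

(C) *the half-cube of dimension m ≥ 5, with $2^{m-1}$ points.*

*For every e, the configurations $L\backslash e$ and L/e are 3-connected and have the same branch hypersurface. Their beta invariants are $\binom{m-1}{j-1}$ and $\binom{m-1}{j}$ in some order in case (A). Both equal m in case (B), and both equal $2^{m-2}$ in case (C).*

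*Proof.* We use the list of minuscule weights [Bo, VIII, §7.3]. In types A and D, the nonzero minuscule orbits are simplices and the sets (A), (B), (C). Here we use $A_3=D_3$ and triality in $D_4$. The remaining orbits have 27 points in type $E_6$ and 56 points in type $E_7$.

Lemma 2(c) gives an affine function on V that takes exactly the values 0 and 1 on [Ω], with level sets $[\Omega_0]$ and $[\Omega_1]$. Roots are differences of weights, so its linear part ν is a nonzero minuscule coweight. We check the possibilities.

- In type $E_6$, such a coweight has level sets of sizes 1, 16, 10. In type $E_7$, the sizes are 1, 27, 27, 1. Both types are excluded.
- In case (A), ν is the indicator function of a proper nonempty subset Q. The function J ↦ |J ∩ Q| takes 1 + min(j, m − j, |Q|, m − |Q|) values. So |Q| is 1 or m − 1.
- In type $D_m$, ν is $\pm\varepsilon_i$ or $\frac12(\pm1,\dots,\pm1)$. The first kind takes three values on the cross-polytope. The second takes at least three on the half-cube when m ≥ 5. So the level sets are opposite facets in case (B), and are given by the sign of one coordinate in case (C).

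This gives the stated beta invariants. It also shows that each level set affinely spans a hyperplane of V. Neither hyperplane contains the barycentre. Hence an element of G(L) that fixes either level set pointwise is the identity.

Thus an element of the decomposition group acts trivially on $\Omega(L\backslash e)$ if and only if it acts trivially on Ω(L/e). The two minors have the same splitting field, and so the same branch hypersurfaces. There is at least one, say Δ, since their beta invariants exceed 1.

Suppose that either minor is not 3-connected. By Lemma 5, 𝒫(Δ) has a part P with |P| ≥ 2, with at least three elements of E − e outside P, and with λ(P) ≤ 1 in both minors. The rank formulas for deletion and contraction give

$$\lambda_L(P)+\lambda_L(P\cup e)=\lambda_{L\backslash e}(P)+\lambda_{L/e}(P)+1\le3 .$$

Both terms on the left are at least 2, a contradiction. ∎

**Lemma 8.** *In the situation of Lemma 7, if $L\backslash e$ or L/e is rational normal, then so is L.*

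*Proof.* The common branch hypersurface has normals (5), for a fixed $a\in\mathbb C^{E-e}$ with distinct coordinates. Let N be either minor, of dimension ρ on n′ = n − 1 elements. Put

$$A=\{\xi\in N:a\xi\in N\},\qquad A'=\{\eta\in N^\perp:a\eta\in N^\perp\}.$$

By Lemma 3(a), a general point of the hypersurface R for N has the form ((a − s)ξ, (a − s)η), with ξ ∈ A and η ∈ A′. The parameter s contributes one dimension, and the normalization of x removes one. Hence

$$n'-2\le\dim A+\dim A'.$$

By (3), dim A ≤ ρ − 1 and dim A′ ≤ n′ − ρ − 1. So A has codimension one in N.

The successive conditions $a\xi\in N,\ a^2\xi\in N,\ \dots$ on ξ ∈ N therefore each lower the dimension by at most one. So there is d ≠ 0 with $d,ad,\dots,a^{\rho-1}d\in N$.

These vectors are independent. Otherwise their span would be invariant under a, and would contain a coordinate vector, contrary to connectedness. They thus form a basis of N, and d has no zero coordinate. We conclude that

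$$L\backslash e=\{d\,f(a):\deg f<r\},\qquad L/e=\{d'g(a):\deg g<r-1\}.$$

Since $L/e\subset L\backslash e$, we have d′ = dℓ(a) for a polynomial ℓ of degree less than r. Evaluation at a is injective on polynomials of degree at most r, because n′ ≥ r + 1. If deg ℓ ≥ 2, choosing g of degree r − deg ℓ would contradict the inclusion. So deg ℓ ≤ 1.

Let $a_e\in\mathbb P^1$ be the zero of ℓ, with $a_e=\infty$ if ℓ is constant. It differs from the other points, since d′ has no zero coordinate. On $L\cong L\backslash e$, the functional $x_e$ has kernel L/e, so it is a multiple of evaluation at $a_e$. After a Möbius change of variable, L is rational normal. ∎

### 7.3 The induction

We prove the following by induction on n.

> If L is 3-connected and not rational normal, then either [Ω] is a simplex, or L is self-associated and case (B) holds with m ≥ 4.

Suppose that [Ω] is not a simplex, and fix e. By Lemmas 7 and 8, both $L\backslash e$ and L/e are 3-connected and not rational normal. The induction hypothesis applies to them. Their weight sets have dimension at most dim V − 1, because reduction is linear.

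*Case (A).* One minor has at least $\binom{m-1}{2}$ weights, in dimension at most m − 2. A simplex would have at most m − 1 points, which is too few. A cross-polytope of dimension at least 4 would force m ≥ 6 and have at most 2(m − 2) points, again too few. So this case is impossible.

*Case (C).* Both minors have $2^{m-2}>m$ weights, in dimension at most m − 1. Neither weight set is a simplex, so both minors are self-associated. Then n − 1 = 2r and n − 1 = 2(r − 1), which is impossible.

*Case (B).* The map x ↦ u/x is a bijection from Ω(L) to $\Omega(L^\perp)$. Thus

$$[\Omega(L^\perp)]=[u]-[\Omega(L)]. \tag{6}$$

A cross-polytope is centrally symmetric, so $L^\perp$ is equivalent to L. Since β ≥ 6, Proposition 6 applies, and L is self-associated. In particular, n is even.

Suppose m = 3. Then $L\backslash e$ has β = 3 and an odd number of elements, so it is not a wheel or whirl. By Lemma 1 it has a 3-connected single-element minor other than $M(K_4)$. This minor has β = 2, so it is $U_{2,4}$. Thus $L\backslash e$ has five elements, and it or its orthogonal complement has matroid $U_{2,5}$. It is therefore rational normal, a contradiction. Hence m ≥ 4, and the induction is complete.

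Case 3 of Theorem B follows at once. For case 2, let L be self-associated and not rational normal. By (6), [Ω] is centrally symmetric. If it were a simplex, then β = 2, and the matroid would be $U_{2,4}$ or $M(K_4)$. The first is rational normal. The second is not self-associated, since its triangles are not cocircuits. So case (B) holds with m ≥ 4. This proves Theorem B. ∎

## 8. Networks

For any multigraph Γ with oriented edges, vertex subset B and function b: B → ℂ, put

$$L(\Gamma,B,b)=\{\nabla h:\ h\in\mathbb C^{V(\Gamma)},\ h|_B\in\mathbb Cb\},$$

where ∇h is the vector of differences along the edges.

For a network as in §1, add an edge ∞ between two boundary vertices, with exponent $u_\infty=-\sum u_e$. Let L be the resulting configuration. Its matroid is what we call the network's matroid.

Where $x_\infty\ne0$ we may normalize $h|_B=b$, and the critical equations of (2) become (1). Hence G(L) is the Galois group of (1). Also β(L) = |Σ| > 0 by [AK, Lu], so L is connected. If |B| = 2, then M(L) is the cycle matroid of Γ with the edge ∞ added.

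**Lemma 9.** *No minor of the matroid of a configuration L(Γ, B, b) is simultaneously 3-connected, triangle-free and equal to its own dual.*

*Proof.* These configurations are closed under deletion. They are also closed under contraction:

- If $x_e$ vanishes identically, delete e.
- Otherwise, if e has an interior end, contract it in the graph.
- If e joins boundary vertices with different values, delete it and replace b by 0.

So suppose that N = L(Γ, B, b) itself has the three properties. Then Γ has no loops or parallel edges. Since dim N ≥ 2, some edge has an interior end i.

The set of edges at i is the support of $\nabla\mathbf 1_i\in N$, so it contains a cocircuit C. By self-duality, C is a circuit. It is thus the support of some $y\in N^\perp$.

The vector y has zero divergence at every interior vertex. If C contained an edge ij with j interior, this would be the only edge of C at j, which is impossible. So every edge of C joins i to B.

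The coordinates in C then depend only on h(i) and the scalar multiplying b. So C has rank at most 2, and |C| ≤ 3. But the matroid is simple and triangle-free, a contradiction. ∎

**Proof of Theorem A.** By Theorem B, a 3-connected piece whose group is not the full symmetric group is of one of two kinds.

- It may be rational normal with 3 ≤ r ≤ n − 3. Then its matroid is uniform and has a $U_{3,6}$ minor.
- It may fall under case 2. Then its matroid equals its dual. It is triangle-free, because all its single-element contractions are 3-connected by Lemma 7.

Lemma 9 excludes both. The product formula now follows from (4).

Assume now that $\Gamma^+$ is 3-connected and that Γ − B is connected and nonempty. Discard the original edges between boundary vertices, which do not occur in (1). Let $E_0$ be the set of remaining original edges, so that $E=E_0\cup\{\infty\}$. An interior vertex has degree at least 3, so n ≥ 4. To show that L is 3-connected, we must check that $\lambda_L(S)\ge2$ for $S\subsetneq E_0$ with |S| ≥ 2.

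Let $\Gamma_0$ be the graph on $E_0$ obtained by identifying B to one vertex. By the hypotheses, it has no loop and no cut vertex. So its space $C_0$ of gradients is connected. The space $C_+$ of gradients on $\Gamma^+$ is 3-connected.

The spaces $C_0$, L and $C_+$ have the same vectors supported in S, namely those ∇h with $h|_B=0$ that vanish off S. Their projections satisfy

$$C_0|S\subset L|S\subset C_+|S.$$

If S contains a path joining distinct boundary vertices, the first inclusion is strict. Then $\lambda_L(S)>\lambda_{C_0}(S)\ge1$.

Otherwise, any h can be shifted by a constant on each component of the spanning subgraph with edge set S so that it vanishes on B. The three projections are then equal, and $\lambda_L(S)=\lambda_{C_+}(S)\ge2$.

So L is its own single piece, and $G(L)=\mathfrak S_{|\Sigma|}$. ∎

**Corollary C.**

(a) *Let b be rational, and let Γ have k edges. For all but $O(N^{k-1/2}\log N)$ energy vectors in $\{1,\dots,N\}^k$, the Galois group of the totally real algebraic numbers over ℚ induces on Σ exactly the group in Theorem A.*

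(b) *If |B| = 2, the solutions of (1) are expressible by radicals in the energies exactly when every 3-connected piece is the matroid of one of five graphs: the wheels with 3, 4 or 5 spokes, $K_5$ minus an edge, and the triangular prism.*

(c) *The scattering equations for m ≥ 5 particles with generic Mandelstam invariants have Galois group $\mathfrak S_{(m-3)!}$.*

*Proof.* (a) The decompositions in §5 are defined over ℚ. So the Galois group over ℚ(u) is contained in the product of symmetric groups. It contains the group over ℂ(u), and hence equals it. Hilbert's irreducibility theorem preserves this permutation group outside a thin set, and Cohen's bound for integer points of thin sets gives the estimate [Se, §§3.3–3.4]. The specialized solutions are totally real and indexed by Σ [AK].

(b) The group is solvable exactly when every piece has β ≤ 4. By Lemma 1, the only 3-connected graphic matroid with β = 2 is $M(K_4)$, and the only one with β = 3 is the four-spoke wheel. By the same lemma, one with β = 4 is the five-spoke wheel or a single-element extension or coextension of the four-spoke wheel. The 3-connected graphic extensions and coextensions are $K_5$ minus an edge, the prism and $K_{3,3}$. Their beta invariants are 4, 4 and 5.

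(c) These equations are (1) for $\Gamma^+=K_{m-1}$ with two boundary vertices, and they have (m − 3)! solutions [ST]. ∎
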